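\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\title{Nearest-neighbour Langevin dynamics for anomalous diffusion in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaniadakis and Lapenta traced the time dependent Tsallis distribution to a Langevin equation with multiplicative noise. Their equation is one-dimensional, and its noise is adjusted in advance to the solution it has to produce. We give one autonomous Langevin equation for $N$ particles in $\R^d$, in which the noise amplitude is a power of an effective distance to the nearest neighbours. We prove that, as $N\to\infty$, it generates the solution of the porous media equation $\partial_tp=D\Delta p^{2-q}$ for every bounded initial density satisfying a mild moment condition, in every dimension and for all $q<\min\{2,1+2/d\}$. Neither smoothing over many particles nor added viscosity is used. We also prove that the trajectories become independent and obey Borland's non-linear Langevin equation. For Tsallis initial data they give, after a change of variables, the generalized Brownian motion of Kaniadakis and Lapenta.
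\end{abstract}
\maketitle

\section{Introduction}

A large family of anomalous diffusion processes is described by the Tsallis distribution
\begin{equation}
\frac1{Z_q}\left[1-(1-q)\beta|v|^2\right]_+^{1/(1-q)} . \label{tsallis}
\end{equation}
With a time dependent $\beta$, it solves the porous media equation
\begin{equation}
\partial_tp=D\,\Delta p^m,\qquad m=2-q, \label{pme}
\end{equation}
and also the non-linear Fokker--Planck (FP) equation of Plastino and Plastino \cite{PP}, which adds a linear friction. The known microscopic models for these equations fall into two classes.

Models of the first class have a single particle. Borland \cite{Bor} lets the noise depend on the probability density of the particle itself; see \cite{BR} for the rigorous theory. Kaniadakis and Lapenta \cite{KL} avoid this feedback. They show that in one dimension the solutions (\ref{tsallis}) also satisfy a linear FP equation, which comes from an ordinary Langevin equation with multiplicative noise. Its coefficients, however, contain the function $\beta(t)$ of the solution, and the equivalence is obtained only for the self-similar family.

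Models of the second class have $N$ interacting particles. Usually the density is averaged over a region containing a diverging number of them \cite{mod}. Kim and Park \cite{KP} recently covered this whole regime for $m\ge2$, with the interaction in the drift. Gess and Heydecker \cite{GH} did so for a lattice model with $m>1$. Wodnicki \cite{Wod} puts the interaction in the noise, for $m>1$, and removes the smoothing and an added viscosity after letting $N\to\infty$. For $m<1$ there are deterministic smoothed schemes \cite{CJT}. If the interaction acts at the interparticle distance, the limiting non-linearity is in general not a power (see \cite{Var} and the discussion in \cite{KP}). Exact powers have been obtained at this scale for lattice models \cite{FIS,lat}, and for singular repulsive forces on the line \cite{MS}. Random walkers that estimate the density from about ten neighbours were simulated in \cite{FHB}, but we know of no convergence proof for them.

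Here we ask whether one Langevin equation with multiplicative noise, local at the interparticle scale and containing no information on the solution, can generate eq.~(\ref{pme}) for general initial data. We prove that it can, in every dimension $d$ and for
\begin{equation}
m>\max\{0,\,1-2/d\}. \label{range}
\end{equation}
This is the full range in which (\ref{tsallis}) is normalizable and (\ref{pme}) is a forward diffusion equation. The convergence holds for entire trajectories, and the processes of \cite{Bor} and \cite{KL} both appear as the motion of a tagged particle.

Several ingredients come from earlier work. Driftless diffusions that are reversible for a Gibbs measure were studied, in equilibrium, by Kondratiev, Lytvynov and R\"ockner \cite{KLR}. Our Gibbs weight is a scale invariant version of the multiscale area interaction \cite{area}. We use entropy production as in \cite{GPV,Var}, an $H^{-1}$ comparison as in \cite{FS}, and a colouring of the particles as in \cite{Rez}. The new points are the dynamics itself, the exact power law obeyed by all its stationary Gibbs states, and the control of clusters and voids throughout the range (\ref{range}).

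Section II defines the dynamics and states the result. Section III derives estimates from its linear FP equation, and Section IV identifies the local states. Section V obtains the porous media equation and Section VI the trajectories. Section VII treats friction and the generalized Brownian motion, and Section VIII concludes.

\section{Langevin dynamics}

Let $B_r$ be the ball of radius $r$ about the origin of $\R^d$. We write $|\cdot|$ for volume, and $Y+B_r$ for the union of the balls of radius $r$ about the points of $Y$. We take $N\ge2^d$ and call $\varepsilon=N^{-1/d}$ the interparticle scale. Constants $C$ do not depend on $N$.

For a point $x$ and a configuration $Y$, consider the covered fraction
\[
\theta(r;x,Y)=\frac{|(x+B_r)\cap(Y+B_r)|}{|B_r|}.
\]
It defines an effective distance, a local density and a diffusivity:
\begin{equation}
R_N(x;Y)=\exp\left(-\int_{N^{-2}}^1\theta(r;x,Y)\frac{dr}r\right),\qquad
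n=\left(\frac{\varepsilon}{R_N}\right)^d,\qquad a=n^{m-1}. \label{def}
\end{equation}
Let $n_i$ and $a_i$ be their values at $x=X_i$, $Y=\{X_j:j\ne i\}$. The microscopic process is the It\^o equation
\begin{equation}
dX_i=\sqrt{2a_i}\,dW_i,\qquad i=1,\dots,N, \label{lang}
\end{equation}
with independent Wiener processes $W_i$. For fixed $N$ the coefficients are Lipschitz, bounded and bounded away from zero, so there is a unique strong solution. In units of $\varepsilon$ the two cutoffs in (\ref{def}) tend to $0$ and $\infty$, and they leave no trace in the limit.

If $\delta=\dist(x,Y)$, then
\begin{equation}
\theta=0\ \text{ for } r\le\delta/2,\qquad 1-\theta\le d\,\delta/r\ \text{ for all } r. \label{theta}
\end{equation}
Let $\tilde\delta$ be the point of $[N^{-2},1]$ closest to $\delta$. Integrating (\ref{theta}) gives
\[
\tilde\delta/2\le R_N\le e^d\,\tilde\delta .
\]
Thus $R_N$ is the nearest-neighbour distance up to a bounded factor, and no averaging over many particles is built into $n$. Two consequences will be used. If $Y$ has at most $N$ points, $M\ge1$, and $Q$ is a unit cube, then
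\begin{gather}
|\{x:n(x;Y)>M\}|\le C/M, \label{weak}\\
\frac1N\sum_{X_i\in Q}\frac1{n_i}\le C. \label{pack}
\end{gather}
The set in (\ref{weak}) is covered by $N$ balls of radius $2\varepsilon M^{-1/d}$. For (\ref{pack}), the left side is a sum of the $R_N^d$, and the balls of radii $\min\{\delta_i,1\}/2$ about the particles are disjoint.

Put $U(x)=(1+x^2)^{1/2}$ if $d=1$, and $U(x)=\log(e+|x|^2)$ if $d\ge2$. Let $p_0$ be a bounded probability density with $\int Up_0<\infty$, and fix $T<\infty$. For any $D>0$, eq.~(\ref{pme}) has a unique distributional solution $p\in C([0,T];L^1)\cap L^\infty$ starting from $p_0$, and $p\ge0$ \cite{BC}. By (\ref{range}) and H\"older's inequality, $\int p^mU(1+|x|)^{-2}dx\le C$. A cutoff therefore extends the weak formulation to test functions with
\begin{equation}
|\nabla^k\varphi|\le CU(x)(1+|x|)^{-k},\qquad k=0,1,2. \label{growth}
\end{equation}
In particular $\int p=1$, and $\int Up$ is bounded on $[0,T]$. We set $A=Dp^{m-1}$ where $p>0$, and $A=0$ elsewhere.

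\medskip\noindent\textbf{Theorem.} \emph{For every $d\ge1$ and every $m$ satisfying (\ref{range}) there is a constant $D=D(d,m)\in(0,\infty)$ with the following properties. Let $p_0$ be as above, and let the $X_i(0)$ be independent with density $p_0$ and independent of the noise.}

\emph{(a) For each $t\in[0,T]$, the empirical measure $\mu_N(t)=N^{-1}\sum_i\delta_{X_i(t)}$ converges weakly, in probability, to $p(t,x)\,dx$.}

\emph{(b) The equation}
\begin{equation}
dX=\sqrt{2A(t,X)}\,dW,\qquad X(t)\text{ has density }p(t,\cdot), \label{borland}
\end{equation}
\emph{has exactly one solution in law. The empirical measure $\Pi_N=N^{-1}\sum_i\delta_{X_i(\cdot)}$ on $C([0,T];\R^d)$ converges weakly, in probability, to this law.}

\medskip
By \cite{Szn}, (b) means that any fixed number of trajectories converge in law to independent copies of $X$. The constant $D$ is given by (\ref{D}) below, and in closed form for $d=1$ by (\ref{D1}). Any other value is obtained by rescaling time.

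\section{Linear Fokker--Planck equation}

The joint density $f$ of the particles is symmetric and solves the linear equation
\begin{equation}
\partial_tf=\sum_i\Delta_i(a_if). \label{fp}
\end{equation}
Write $\mathbf x=\{x_1,\dots,x_N\}$ and $x_{<k}=\{x_1,\dots,x_{k-1}\}$. Adding the balls one at a time gives
\begin{equation}
S(\mathbf x):=\sum_{k=1}^N\log n(x_k;x_{<k})
=dN\log\varepsilon+d\int_{N^{-2}}^1\left(N-\frac{|\mathbf x+B_r|}{|B_r|}\right)\frac{dr}r . \label{S}
\end{equation}
Hence $w=e^{(1-m)S}$ is symmetric, and $a_iw$ does not depend on $x_i$. This is the reason for the definition (\ref{def}). It shows that $h=f/w$ solves the uniformly parabolic equation $w\,\partial_th=\sum_i\nabla_i\cdot(a_iw\nabla_ih)$. The usual entropy inequality for this equation reads
\begin{equation}
\int_s^T\sum_iI_i(f)\,dt\le H(f(s))-H(f(T)),\qquad
H(f)=\int f\log\frac fw,\quad I_i(f)=4\int\big|\nabla_i\sqrt{a_if}\big|^2 . \label{ent}
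\end{equation}
It holds for every bounded non-negative solution with finite $U$-moments, normalized or not.

From now on $Y=\{X_2(t),\dots,X_N(t)\}$. Let $J(t,x;Y)$ be $a(x;Y)$ times the conditional density of $X_1(t)$ given $Y$. Then
\begin{equation}
\E[a_1\psi(X_1,Y)]=\E\!\int J\psi\,dx,\qquad
\E\,\psi(X_1,Y)=\E\!\int\frac Ja\,\psi\,dx,\qquad
I(t):=I_1(f)=4\E\!\int|\nabla\sqrt J|^2dx. \label{J}
\end{equation}
The diffusivity $a$ varies on the scale $\varepsilon$. The next lemma shows that $J$ does not.

\medskip\noindent\textbf{Lemma 1.} \emph{For every bounded cube $K$ and every $y\in\R^d$,}
\begin{gather}
\int_0^T\Big(I+\E[a_1|\Delta U(X_1)|]+\E[a_1;X_1\in K]\Big)dt\le C_K, \label{apriori}\\
\lim_{M\to\infty}\sup_N\int_0^T\E\big[1+a_1;\ X_1\in K,\ n_1\notin[1/M,M]\big]dt=0, \label{extreme}\\
\E\int_0^T\!\!\int_K|J(t,x+\varepsilon y;Y)-J(t,x;Y)|\,dx\,dt\le C_{K,y}\,\varepsilon . \label{slow}
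\end{gather}
\emph{Moreover, the functions $J$ are uniformly integrable for $dt\,dx\,d\PP$ on $[0,T]\times K$, and the laws of $X_1(\cdot)$ are tight.}

\medskip\noindent\emph{Proof.} \emph{Entropy bounds.} The integrand in (\ref{S}) is non-negative, so discarding $r<\varepsilon$ gives
\[
S\ge-d\int_\varepsilon^1\frac{|\mathbf x+B_r|}{|B_r|}\frac{dr}r .
\]
Separating the points inside and outside the ball of radius $(r/\varepsilon)^{1/2}$, we find
\[
\frac{|\mathbf x+B_r|}{|B_r|}\le2^dN(\varepsilon/r)^{d/2}+\#\{i:|x_i|^2>r/\varepsilon\}.
\]
Therefore
\begin{equation}
S\ge-C\sum_iU(x_i). \label{Slow}
\end{equation}
At time zero, independence and (\ref{weak}) give $\E S\le CN$. Since $H=\int f\log f+(m-1)\E S$, we obtain $H(f(0))\le CN$ for all $m$.

We also have
\[
H(f(T))\ge-CN\,\E U(X_1(T)).
\]
For $m\ge1$ this follows from (\ref{Slow}) and Jensen's inequality relative to $\prod_ie^{-dU(x_i)}$. For $m<1$ we use Jensen's inequality relative to $w\prod_ie^{-dU(x_i)}$. This measure has mass at most $C^N$: integrate over $x_N,x_{N-1},\dots$ in turn, and note that $\int n^{1-m}e^{-dU}dx\le C$ by (\ref{weak}). Now (\ref{ent}) and It\^o's formula give
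\begin{equation}
\int_0^TI\,dt\le C+C\int_0^T\E[a_1|\Delta U(X_1)|]\,dt, \label{close}
\end{equation}
and both sides are finite for fixed $N$.

\emph{High and low densities.} By (\ref{range}) we can choose $b$ with $\max\{0,1-2/d\}<1/b<\min\{m,1\}$. Put $\kappa=\min\{m,1\}-1/b>0$. If $K$ is a cube or $\R^d$, Sobolev's inequality gives
\begin{equation}
\|J\|_{L^b(K)}\le C_K\int_K\big(J+|\nabla\sqrt J|^2\big)dx. \label{sob}
\end{equation}
By (\ref{weak}), the function $(1+n^{1-m})\mathbf 1_{n>M}$ has norm at most $CM^{-\kappa}$ in $L^{b/(b-1)}$. Hence
\begin{equation}
\E[1+a_1;\ X_1\in K,\ n_1>M]\le C_KM^{-\kappa}\big(\E[a_1;X_1\in K]+I\big). \label{high}
\end{equation}
For bounded $K$, the identity $1+a=(n+n^m)/n$ and (\ref{pack}) give
\begin{equation}
\E[1+a_1;\ X_1\in K,\ n_1<1/M]\le C_K(M^{-1}+M^{-m}). \label{low}
\end{equation}

\emph{Closing the estimate.} If $m\ge1$, then (\ref{high}) with $K=\R^d$ yields
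\[
\E a_1\le M^{m-1}+CM^{-\kappa}(\E a_1+I).
\]
Taking $M$ large and using (\ref{close}), we get $\int_0^T(\E a_1+I)\,dt\le C$. If $m<1$, then (\ref{pack}) and H\"older's inequality give
\begin{equation}
\E[a_1;X_1\in Q]\le C\,\PP(X_1\in Q)^m \label{cube}
\end{equation}
for unit cubes $Q$. We have $|\Delta U|\le C(1+|x|)^{-2}$ and $2/(1-m)>d$. Summing over a partition into unit cubes, with H\"older's inequality again, gives $\E[a_1|\Delta U(X_1)|]\le C$. This proves (\ref{apriori}) in both cases. Then (\ref{extreme}) follows from (\ref{high}) and (\ref{low}), and (\ref{slow}) follows from $|\nabla J|\le J+|\nabla\sqrt J|^2$.

\emph{Uniform integrability.} By (\ref{extreme}), $a_1\mathbf 1_K(X_1)$ is uniformly integrable for $dt\,d\PP$. So is its conditional expectation $\int_KJ\,dx$. By (\ref{sob}) and (\ref{apriori}), the set where $\|J\|_{L^b(K)}>\Lambda$ has $dt\,d\PP$-measure at most $C_K/\Lambda$. It therefore carries a uniformly small part of the integral of $J$ when $\Lambda$ is large. Off this set, $\int_KJ\mathbf 1_{J>M}\,dx\le\Lambda^bM^{1-b}$. Thus $J$ is uniformly integrable.

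\emph{Tightness.} The process $U(X_1(t))+\int_0^ta_1|\Delta U(X_1)|\,ds$ is a non-negative submartingale with bounded mean, so $\sup_t|X_1(t)|$ is tight. While $X_1$ stays in $K$,
\[
\int_s^ta_1\,dr\le M(t-s)+\int_0^Ta_1\mathbf 1_K(X_1)\mathbf 1_{a_1>M}\,dr,
\]
and the last term has uniformly small mean for large $M$. The quadratic variations are thus tight in the uniform topology, and so are the continuous martingales $X_1$. \hfill$\square$

\section{Local equilibrium}

Let $\omega$ be a locally finite configuration in $\R^d$, regarded as a counting measure with the vague topology. When $0<\dist(y,\omega)<\infty$, put
\begin{equation}
\log R(y;\omega)=\int_0^\infty\big[\mathbf 1_{r>1}-\theta(r;y,\omega)\big]\frac{dr}r,\qquad
\lambda(y;\omega)=R(y;\omega)^{d(m-1)} . \label{R}
\end{equation}
Otherwise put $\lambda=0$. By (\ref{theta}), $R$ is continuous and comparable to $\dist(y,\omega)$ on its domain.

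The configuration seen from $x$ at the interparticle scale is $\omega_N=(Y-x)/\varepsilon$. The quantity $\log(R_N(x+\varepsilon y;Y)/\varepsilon)$ is the integral (\ref{R}) for $\omega_N$, restricted to $[N^{-2}/\varepsilon,1/\varepsilon]$. Hence
\begin{equation}
n(x+\varepsilon y;Y)\,R(y;\omega_N)^d\longrightarrow1, \label{uncut}
\end{equation}
uniformly when $\dist(y,\omega_N)$ lies in a compact subset of $(0,\infty)$.

A \emph{tail function} is a measurable function of $\omega$ that is unaffected by changes of $\omega$ in bounded sets. An example is the density $\rho(\omega)=\liminf_{L\to\infty}\omega(B_L)/|B_L|$. For a stationary law of finite intensity, the ergodic theorem gives convergence to $\rho$ almost surely and in $L^1$. It also gives
\begin{equation}
\EE[g\,\omega(\chi)]=\EE[g\rho] \label{erg}
\end{equation}
for translation invariant $g\ge0$ and any probability density $\chi$. In particular $\rho>0$ almost surely on $\{\omega\ne\emptyset\}$. We fix a smooth, radial, compactly supported probability density $\chi$ with Fourier transform $\hat\chi\ge0$.

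Consider the distribution of $(t,x,\omega_N,J)$ under $dt\,dx\,d\PP$. It is tight over bounded sets of $(t,x)$, by (\ref{apriori}) and because $\int\omega_N(B_r)\,dx\le|B_r|$. Every subsequence therefore has a further subsequence along which it converges to a measure $dt\,dx\,\mathbf P_{t,x}(d\omega,dJ)$. We work along such a subsequence and write $\EE$ for expectation under $\mathbf P_{t,x}$.

\medskip\noindent\textbf{Lemma 2.} \emph{For almost every $(t,x)$, the pair $(\omega,J)$ is invariant in law under translations of $\omega$. The configuration $\omega$ has finite intensity and no multiple points. The function $z=\EE[J\,|\,\omega]$ has a tail version, vanishes almost surely on $\{\omega=\emptyset\}$, and satisfies}
\begin{equation}
\EE\sum_{y\in\omega}\Psi(y,\omega-\delta_y)=\EE\,z\int\Psi(y,\omega)\lambda(y;\omega)\,dy \label{gnz}
\end{equation}
\emph{for all measurable $\Psi\ge0$. Furthermore, $\E J\to\EE z$ weakly in $L^1_{\rm loc}$, and $\E[J/a]\to\EE\rho$ weakly in $L^1([0,T]\times\R^d)$.}

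\medskip
Equation (\ref{gnz}) is the Georgii--Nguyen--Zessin identity \cite{NZ} for a Gibbs state of activity $z$.

\medskip\noindent\emph{Proof.} Replacing $x$ by $x+\varepsilon y$ translates $\omega_N$, so the invariance follows from (\ref{slow}). Hence $z$ is almost surely translation invariant. Choose local functions $z_k$ with $\EE|z-z_k|\le2^{-k}$, and translate each $z_k$ until it depends only on $\omega$ outside $B_k$. The lower limit of these translates is a tail version of $z$.

Let $\Psi$ be bounded and continuous. Suppose that, for some $M$, it vanishes unless $|y|\le M$, $\omega(B_{2M})\le M$ and $1/M\le\dist(y,\omega)\le M$. Let $\omega_N'$ be $\omega_N$ with particle 1 restored. Symmetry, (\ref{J}) and $N\varepsilon^d=1$ give the exact identity
\[
\E\sum_{y\in\omega_N'}\Psi(y,\omega_N'-\delta_y)=\E\int\frac Ja(t,x+\varepsilon y;Y)\,\Psi(y,\omega_N)\,dy .
\]
Integrate it against a compactly supported continuous function of $(t,x)$. The sum on the left is a bounded continuous function of $\omega_N'$. The added point escapes to infinity in $dt\,dx\,d\PP$-measure, so $\omega_N'$ has the same limit law as $\omega_N$. On the right we use (\ref{slow}), (\ref{uncut}) and the uniform integrability of $J$. This gives (\ref{gnz}) for such $\Psi$. A countable family of them determines measures on $\{0<\dist(y,\omega)<\infty\}$, and a stationary configuration is almost surely empty or infinite. Thus (\ref{gnz}) holds for all $\Psi\ge0$, provided that the sum is restricted to the simple points of $\omega$.

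Next multiply $J$ and $J/a$ by a continuous function of $n$ with compact support in $(0,\infty)$. We can pass to the limit by (\ref{uncut}), and then remove this cutoff by (\ref{extreme}). We obtain, weakly in $L^1_{\rm loc}$,
\begin{equation}
\E J\to\EE[J;\omega\ne\emptyset],\qquad \E[J/a]\to\EE[J\lambda(0;\omega)]. \label{lims}
\end{equation}
Uniform integrability also gives $\E J\to\EE J$, so $z=0$ on $\{\omega=\emptyset\}$.

The function $\E[J/a]$ is the density of $X_1(t)$, and
\[
\E\,\omega_N(\chi)=(1-1/N)\,\chi_\varepsilon*\E[J/a],\qquad \chi_\varepsilon=\varepsilon^{-d}\chi(\cdot/\varepsilon).
\]
Fatou's lemma and (\ref{lims}) therefore give $\EE\,\omega(\chi)\le\EE[J\lambda(0;\omega)]<\infty$. By the restricted form of (\ref{gnz}), the right side is the intensity of the simple points alone. Hence all points are simple and $\EE[J\lambda(0;\omega)]=\EE\rho$. Tightness of $X_1$ makes the second convergence in (\ref{lims}) global. \hfill$\square$

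\medskip
The Gibbs state at a given activity need not be known to be unique, because scale invariance alone fixes its density. For $\xi=\{y_1,\dots,y_k\}$ define
\[
\mathcal O(\xi)=\int_0^1\left(k-\frac{|\xi+B_r|}{|B_r|}\right)\frac{dr}r,\qquad
F(s)=\log\sum_{k\ge0}\frac{e^{ks}}{k!}\int_{B_1^k}e^{d(1-m)\mathcal O(\xi)}\,dy_1\cdots dy_k .
\]
The convex function $F$ depends only on $d$ and $m$.

\medskip\noindent\textbf{Lemma 3.} \emph{The function $F$ is finite, and there is $D\in(0,\infty)$ such that}
\begin{equation}
\lim_{s\to\infty}e^{-s/m}F'(s)=|B_1|\,D^{-1/m}. \label{D}
\end{equation}
\emph{If a stationary simple point process of finite intensity satisfies (\ref{gnz}) with an almost surely finite tail function $z$, then}
\begin{equation}
z=D\rho^m\quad\text{almost surely on }\{\omega\neq\emptyset\}. \label{eos}
\end{equation}

\medskip\noindent\emph{Proof.} Take such a process which is non-empty with positive probability. At least one exists by Lemma 2, since $\iint\EE\rho\,dx\,dt=T$. Conditioning on the tail event $\{\rho>0\}$ preserves the hypotheses, so we may assume $\rho>0$. Then $z>0$ almost surely, by (\ref{gnz}) with $\Psi=\mathbf 1_{z=0}\,\chi(y)$.

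Let $L\ge1$, let $k_L=\omega(B_L)$, and let $\eta$ be the part of $\omega$ outside $B_L$. Both $z$ and $\rho$ are functions of $\eta$. Apply (\ref{gnz}) $k$ times on the event $\{k_L=k\}$. This shows that, given $\eta$, the configuration $\xi$ inside $B_L$ has a law proportional to
\begin{equation}
\sum_{k\ge0}\frac{z^k}{k!}\prod_{j=1}^k\lambda(y_j;\eta\cup y_{<j})\,dy_1\cdots dy_k , \label{dlr}
\end{equation}
and that this measure is finite. Adding the balls one at a time, as in (\ref{S}), gives
\[
\sum_{j=1}^k\log R(y_j;\eta\cup y_{<j})=\int_0^\infty\left(\frac{|(\xi+B_r)\setminus(\eta+B_r)|}{|B_r|}-k\mathbf 1_{r\le1}\right)\frac{dr}r .
\]
This differs from $k\log L-\mathcal O(\xi/L)$ by at most
\[
b_L=\int_0^L\frac{|B_{L+r}\cap(\eta+B_r)|}{|B_r|}\frac{dr}r+\int_L^\infty\frac{|B_{L+r}\setminus(\eta+B_r)|}{|B_r|}\frac{dr}r ,
\]
uniformly in $k$ and $\xi$.

We claim that $b_L/L^d\to0$ in probability. For $r<1$, the first ratio is at most $\omega(B_{L+2r}\setminus B_L)$, whose mean is at most $CL^{d-1}r$. For $1\le r\le L$, the first set lies in $B_{L+r}\setminus B_{L-r}$. So the first integral has mean at most $CL^{d-1}(1+\log L)$. Since $\rho>0$, the configuration $\eta$ has a point in $B_{2L}$ with probability tending to one. In that case the second set has volume at most $CLr^{d-1}$, and the second integral is at most $C$. This proves the claim.

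Now rescale $B_L$ to $B_1$ in (\ref{dlr}). Each point contributes a factor $zL^dL^{d(m-1)}=e^s$, where $s=\log(zL^{dm})$. The logarithm of the mass of (\ref{dlr}) is therefore within $Cb_L$ of $F(s)$. As $L$ is arbitrary, $F$ is finite everywhere, and hence smooth. The same comparison, with $ze^h$ in place of $z$, and Jensen's inequality give
\[
h\,\EE[k_L|\eta]\le\log\EE[e^{hk_L}|\eta]\le F(s+h)-F(s)+Cb_L,\qquad h\in\R .
\]
By convexity, for $h>0$,
\begin{equation}
F'(s-h)-Cb_L/h\le\EE[k_L|\eta]\le F'(s+h)+Cb_L/h . \label{sandwich}
\end{equation}
Also $\EE[k_L|\eta]/|B_L|\to\rho$ in $L^1$, because $\rho$ is a function of $\eta$.

Let $(z_0,\rho_0)\in(0,\infty)^2$ belong to the support of the law of $(z,\rho)$. The event $\{|\log(z/z_0)|<h,\ |\rho-\rho_0|<h\}$ has positive probability and does not depend on $L$. Put $\sigma=\log(z_0L^{dm})$. For every large $L$ we can evaluate (\ref{sandwich}) at a suitable outcome in this event, and obtain the deterministic inequalities
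\[
F'(\sigma-2h)\le(\rho_0+2h)|B_L|,\qquad F'(\sigma+2h)\ge(\rho_0-2h)|B_L| .
\]
Here $|B_L|=|B_1|z_0^{-1/m}e^{\sigma/m}$. Letting $L\to\infty$ and then $h\to0$, we find that the limit in (\ref{D}) exists and equals $|B_1|\rho_0z_0^{-1/m}$. Since $F$ depends only on $d$ and $m$, the ratio $z_0/\rho_0^m$ is the same for every such point and every such process. \hfill$\square$

\medskip
In one dimension $D$ can be computed. If $g_\pm$ are the distances to the two adjacent particles, then $1-\theta=[\min\{2r,g_-\}+\min\{2r,g_+\}-2r]_+/(2r)$, and (\ref{R}) gives
\[
R=\frac e2\left(\frac1{g_-}+\frac1{g_+}\right)^{-1}.
\]
Consider the stationary renewal process with gap density $\phi(g)=m^mg^{m-1}e^{-mg}/\Gamma(m)$, for which $\rho=1$. Inserting a point splits one gap into two, so this process satisfies (\ref{gnz}) with $z\lambda=\phi(g_-)\phi(g_+)/\phi(g_-+g_+)$. By (\ref{eos}),
\begin{equation}
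D(1,m)=\left(\frac2e\right)^{m-1}\frac{m^m}{\Gamma(m)} . \label{D1}
\end{equation}

\section{Non-linear porous media equation}

Let $p$ solve (\ref{pme}) with the constant (\ref{D}). We compare $\mu_N$ and $p$ directly at the interparticle scale, using the kernel
\[
G_\varepsilon(x)=(2\pi)^{-d}\int(\cos k\cdot x-1)\,\frac{\hat\chi(\varepsilon k)}{|k|^2}\,dk .
\]
It is smooth and radial, with $G_\varepsilon(0)=0$ and $-\Delta G_\varepsilon=\chi_\varepsilon$. Outside the support of $\chi_\varepsilon$ it equals the Newtonian kernel plus a constant. Its translates therefore satisfy (\ref{growth}), and scaling gives $|G_\varepsilon(x-y)|\le C\varepsilon^{1-d}(U(x)+U(y))$. Since $\mu_N-p$ has total mass zero,
\begin{equation}
\mathcal E(t):=\langle\mu_N-p,\,G_\varepsilon*(\mu_N-p)\rangle
=(2\pi)^{-d}\int|\hat\mu_N-\hat p|^2\,\frac{\hat\chi(\varepsilon k)}{|k|^2}\,dk\ \ge0 . \label{energy}
\end{equation}
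Independence at time zero gives $\E\mathcal E(0)=-N^{-1}\langle p_0,G_\varepsilon*p_0\rangle\le C\varepsilon$.

We have $\partial_t(G_\varepsilon*p)=-D\chi_\varepsilon*p^m$, and only pairs $i\ne j$ contribute to $\langle\mu_N,G_\varepsilon*\mu_N\rangle$. It\^o's formula and (\ref{J}) give
\begin{equation}
\frac{\E\mathcal E(t)-\E\mathcal E(0)}2+\int_0^t\!\!\int\E[J\,\omega_N(\chi)]
=\int_0^t\!\!\int\Big\{\E[J]\,\chi_\varepsilon*p+D\big(\E[J/a]-p\big)\,\chi_\varepsilon*p^m\Big\}. \label{ito}
\end{equation}

By Lemmas 2 and 3, $z=D\rho^m$ almost surely, including on the empty configuration. By Fatou's lemma and (\ref{erg}), the lower limit of the integral on the left of (\ref{ito}) is at least
\[
\int_0^t\!\!\int\EE[z\,\omega(\chi)]=D\int_0^t\!\!\int\EE\rho^{m+1}.
\]
On the right, $\chi_\varepsilon*p$ and $\chi_\varepsilon*p^m$ are bounded and converge locally in measure. By Lemma 2 the right side converges to
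\[
D\int_0^t\!\!\int\big\{p\,\EE\rho^m+(\EE\rho-p)\,p^m\big\}<\infty,
\]
provided that the region $|x|>\ell$ contributes little to its first term for large $\ell$, uniformly in $N$.

For $m\ge1$ this follows from tightness and from (\ref{high}), which gives
\[
\E[a_1;|X_1|>\ell]\le M^{m-1}\PP(|X_1|>\ell)+CM^{-\kappa}(\E a_1+I).
\]
For $m<1$, let $I_Q$ be the part of $I$ coming from the unit cube $Q$. Since $1/m<b$, eqs.~(\ref{sob}) and (\ref{cube}) give
\[
\|\E J\|_{L^{1/m}(Q)}\le C\big(\PP(X_1\in Q)^m+I_Q\big).
\]
Taking the $\ell^{1/m}$ norm over the cubes yields $\|\E J\|_{L^{1/m}(\R^d)}\le C(1+I)$, whose time integral is bounded. The solution $p$ is bounded and belongs to $C([0,T];L^1)$. Hence the tails of $\chi_\varepsilon*p$ are uniformly small in the dual space $L^{1/(1-m)}$, as required.

Collecting the terms, we arrive at
\begin{equation}
\frac12\limsup_N\E\mathcal E(t)+D\int_0^t\!\!\int\EE\big[(\rho-p)(\rho^m-p^m)\big]\le0 . \label{mono}
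\end{equation}
Both terms are non-negative, so both vanish. The subsequence was arbitrary, so $\E\mathcal E(t)\to0$ along the whole sequence. By (\ref{energy}), $\hat\mu_N\to\hat p$ in mean square on bounded sets of wave numbers. Since $|\hat\mu_N-\hat p|\le2$, the integrals of Schwartz functions converge in probability. As $p(t)$ is a probability density, part (a) of the Theorem follows.

Inequality (\ref{mono}) also identifies the local states. In every subsequential limit, and for almost every $(t,x)$,
\begin{equation}
\rho=p(t,x),\qquad z=Dp(t,x)^m\qquad\mathbf P_{t,x}\text{-almost surely}. \label{local}
\end{equation}

\section{Non-linear Langevin equation}

We now prove part (b). By Lemma 1 and symmetry, the laws of $(X_1,\Pi_N)$ are tight \cite{Szn}. Let $(X,\Pi)$ be a limit in law along a subsequence. Given $\Pi$, the path $X$ has law $\Pi$. By part (a), the time marginals of $\Pi$ are almost surely $p(t)$.

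\emph{Conditioning on the past.} Fix $s<T$. Let $\Phi(X,\Pi)\in[0,1]$ be continuous and depend only on the restrictions of $X$ and $\Pi$ to $[0,s]$. Put $\Phi_i=\Phi(X_i,\Pi_N)$. For $t\ge s$, let $f^{(i)}$ be the density of the particles with the weight $\Phi_i$ inserted. For $c\in\{0,1\}^N$, let $f_c$ be the density with the weight $\prod_i\Phi_i^{c_i}(1-\Phi_i)^{1-c_i}$ inserted.

By the Markov property each $f_c$ solves (\ref{fp}) on $[s,T]$. Since $\sum_cf_c=f$,
\[
H(f)-N\log2\le\sum_cH(f_c)\le H(f).
\]
The functional $I_i$ is convex and homogeneous of degree one, hence subadditive, and $f^{(i)}=\sum_{c:\,c_i=1}f_c$. Summing (\ref{ent}) over $c$ gives
\[
N\int_s^TI_1(f^{(1)})\,dt=\sum_i\int_s^TI_i(f^{(i)})\,dt\le H(f(0))-H(f(T))+N\log2\le CN .
\]

Let $J^\Phi$ be $af^{(1)}$ divided by the unweighted density of $Y$. Then $0\le J^\Phi\le J$ and $I_1(f^{(1)})=4\E\int|\nabla\sqrt{J^\Phi}|^2dx$. So $J^\Phi$ is uniformly integrable and satisfies (\ref{slow}) on $[s,T]$. We include it in the local limit, along a further subsequence. As in Lemma 2, $z^\Phi=\EE[J^\Phi|\omega]$ is invariant and has a tail version, and
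\[
\E J^\Phi\to\EE z^\Phi,\qquad \E[J^\Phi/a]\to\nu:=\EE[z^\Phi\lambda(0;\omega)] .
\]
Thus $\nu(t,x)\,dx=\E[\Phi;X(t)\in dx]$ for almost every $t\ge s$.

Take $\Psi=z^\Phi\chi(y)$ in (\ref{gnz}). By (\ref{erg}) and (\ref{local}), $p\,\EE z^\Phi=Dp^m\nu$. Where $p=0$ we have $z^\Phi\le z=0$. In both cases $\EE z^\Phi=A\nu$.

For $\varphi\in C_c^\infty$, It\^o's formula reads
\[
\E\big[\Phi_1\{\varphi(X_1(t))-\varphi(X_1(s))\}\big]=\int_s^t\!\!\int\Delta\varphi\;\E J^\Phi .
\]
Passing to the limit, we conclude that
\[
M_t^\varphi=\varphi(X(t))-\int_0^t(A\Delta\varphi)(r,X(r))\,dr
\]
is a martingale for the filtration generated by the past of both $X$ and $\Pi$.

\emph{The measure $\Pi$ solves the martingale problem.} Let $g\in[0,1]$ be a continuous function of the path up to time $s$. By the previous step,
\[
\mathcal M_t=\int g\,(M_t^\varphi-M_s^\varphi)\,d\Pi,\qquad t\ge s,
\]
is a continuous martingale. We show that it has finite variation. The process $\int g\,\varphi(X(t))\,d\Pi_N$ is the sum of a martingale and an absolutely continuous part. By (\ref{apriori}) and the independence of the noises, the martingale has variance at most $C/N$, and the other part has mean total variation at most $C$. In the limit, the mean variation of $\int g\,\varphi(X(t))\,d\Pi$ over any finite partition is therefore at most $C$. The remaining part of $\mathcal M$ is absolutely continuous.

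A continuous martingale of finite variation is constant, so $\mathcal M=0$. Using countably many $s$, $g$ and $\varphi$, we find that almost surely every $M^\varphi$ is a martingale under $\Pi$. That is, $\Pi$ is almost surely the law of a weak solution of (\ref{borland}).

\emph{Uniqueness.} Suppose that two solutions of (\ref{borland}) have the same joint law at times $t_1<\dots<t_k=s$. This is true for $k=1$. Weight both by the same function $g(X(t_1),\dots,X(t_k))\in[0,1]$, and let $u(t)$ be the difference of the weighted densities at time $t\ge s$. Then
\[
|u|\le p,\qquad\int u\,dx=0,\qquad u(s)=0,\qquad\partial_tu=\Delta(Au).
\]
Since $|Au|\le Dp^m$, test functions satisfying (\ref{growth}) are allowed. For every $\delta>0$,
\[
0\le\langle u(t),G_\delta*u(t)\rangle=-2\int_s^t\!\!\int Au\;(\chi_\delta*u).
\]
As $\delta\to0$ we have $\chi_\delta*u\to u$ in $L^1$, while $Au$ is bounded. Hence $\iint Au^2=0$. Since $A>0$ wherever $p>0$, it follows that $u=0$. By induction on $k$, all finite-dimensional distributions of the two solutions agree.

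Every limit $\Pi$ therefore equals one and the same deterministic law. This completes the proof of the Theorem. \hfill$\square$

\section{Non-linear Fokker--Planck equation and generalized Brownian motion}

Friction is introduced by a deterministic change of variables. Given continuous functions $\gamma(\tau)$ and $D_1(\tau)>0$, put
\[
\alpha(\tau)=\exp\left(-\int_0^\tau\gamma\right),\qquad
t(\tau)=\frac1D\int_0^\tau D_1\,\alpha^{-2-d(m-1)},\qquad
V_i(\tau)=\alpha(\tau)X_i(t(\tau)).
\]
Then
\begin{equation}
dV_i=-\gamma V_i\,d\tau+\sqrt{2(D_1/D)\,\tilde a_i}\;d\tilde W_i . \label{fric}
\end{equation}
Here $\tilde a_i$ is computed from the $V_j$ as in (\ref{def}), with $R_N$ replaced by $\alpha\exp(-\int_{\alpha N^{-2}}^\alpha\theta\,dr/r)$. This is the same effective distance, with both cutoffs multiplied by $\alpha$.

By the Theorem, the empirical measure of the $V_i$ converges to $P(\tau,v)=\alpha^{-d}p(t(\tau),v/\alpha)$. This function solves the Plastino--Plastino equation
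\begin{equation}
\partial_\tau P=\gamma\nabla\cdot(vP)+D_1\Delta P^{2-q}. \label{plast}
\end{equation}
The trajectories converge to independent solutions of
\begin{equation}
dV=-\gamma V\,d\tau+\sqrt{2D_1P(\tau,V)^{1-q}}\;dW . \label{borfric}
\end{equation}

Now take a Tsallis initial density. In the range (\ref{range}) it is bounded and has a finite $U$-moment. Given a continuous $c(\tau)>0$, let $\beta(\tau)$ solve
\begin{equation}
\frac{d\beta}{d\tau}=2\gamma\beta-4(2-q)\,c\,\beta^2 . \label{beta}
\end{equation}
Let $P$ be the distribution (\ref{tsallis}) with this $\beta$, and choose $D_1=cZ_q^{1-q}$. Then
\[
D_1\nabla P^{2-q}=-2(2-q)c\beta\,vP,\qquad
\partial_\tau P=\frac1{2\beta}\frac{d\beta}{d\tau}\,\nabla\cdot(vP),
\]
so $P$ is the solution of (\ref{plast}). Equation (\ref{borfric}) becomes
\begin{equation}
dV=-\gamma(\tau)V\,d\tau+\sqrt{2c(\tau)\left[1-(1-q)\beta(\tau)|V|^2\right]_+}\;dW . \label{gb}
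\end{equation}
For $d=1$ this is the generalized Brownian motion of \cite{KL}. In particular, take $c$ equal to their $D(\tau)$ and $\gamma=1+2(1-q)\beta c$. Then (\ref{beta}) is their eq.~(20), and the FP equation of (\ref{gb}) is their linear eq.~(17).

\section{Conclusions}

The Langevin equation (\ref{lang}) has a linear FP equation, coefficients that do not depend on time or on the initial state, and an interaction at the nearest-neighbour scale. It generates the porous media equation in every dimension, for slow and fast diffusion, and for initial densities that need be neither smooth nor positive. The power law comes from the exact equation of state (\ref{eos}) of the local Gibbs states, and no smoothing of the density is required.

Borland's feedback from the macroscopic density is thus derived, as the average effect of the neighbours of a tagged particle. The generalized Brownian motion of Kaniadakis and Lapenta is the special case of a Tsallis initial state.

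The proof gives no rate of convergence and does not cover point sources. For $d\ge2$ it determines $D$ only through (\ref{D}). It also relies on the reversibility that follows from (\ref{S}), so it does not apply to arbitrary nearest-neighbour rules such as that of \cite{FHB}.

\end{document}
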